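\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mod}{\mathit{Mod}}

\title{A Short Proof of the Rigidity of Two-sided Curve Complexes on Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\TT(N)$ be the complex of two-sided curves on a compact connected nonorientable surface $N$ of genus at least five, with or without boundary. Irmak and Paris proved that every superinjective simplicial self-map of $\TT(N)$ is induced by exactly one mapping class. We give a short proof, which treats all these surfaces at once and uses no other rigidity theorem.
\end{abstract}

{\small Key words: Two-sided curves, superinjective maps, mapping class groups}

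\section{Introduction}

Let $N$ denote the compact connected nonorientable surface that has genus $g$ and $n$ boundary components, and let $\Mod_N$ denote its group of homeomorphisms modulo isotopy. Neither homeomorphisms nor isotopies are required to fix the boundary. The \emph{two-sided curve complex} $\TT(N)$ has a vertex for each isotopy class of two-sided simple closed curves that are not boundary parallel and bound neither a disk nor a M\"obius band. Its simplices are the sets of vertices whose geometric intersection numbers $i(x,y)$ all vanish. A simplicial map $\lambda:\TT(N)\to\TT(N)$ is \emph{superinjective} when it also preserves nonzero intersection, so that
\[
i(\lambda(x),\lambda(y))=0\quad\Longleftrightarrow\quad i(x,y)=0 .
\]

We give a new proof of the main theorem of \cite{IP1}:

\begin{theorem}[Irmak--Paris]\label{main}
Suppose that $g\geq 5$ and $n\geq 0$. Every superinjective simplicial map $\lambda:\TT(N)\to\TT(N)$ is induced by a homeomorphism of $N$, and any two homeomorphisms that induce $\lambda$ are isotopic.
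\end{theorem}

Irmak and Paris apply this theorem in \cite{IP2} to show that an injective homomorphism from a finite index subgroup of $\Mod_N$ to $\Mod_N$ is the restriction of an inner automorphism.

For orientable surfaces, the automorphisms of the curve complex were determined by Ivanov \cite{Iv}, Korkmaz \cite{K1} and Luo \cite{L}. Superinjective maps were introduced by Irmak \cite{Ir1}, and locally injective maps were treated by Shackleton \cite{Sh}. Aramayona and Leininger \cite{AL} exhausted the complex by finite rigid sets.

For the full curve complex of a nonorientable surface, automorphisms were determined by Atalan and Korkmaz \cite{AK} and injective maps by Irmak \cite{Ir2}. Finite rigid sets and exhaustions are studied in \cite{IK,Ir3,HH}. These results concern maps that are defined on one-sided curves as well.

The only earlier proof of Theorem~\ref{main} that we know is the fifty-page proof in \cite{IP1}. It studies adjacency in maximal simplices, handles the two parities of $g$ separately, and follows the images of curves of every topological type. We avoid these steps. An Euler characteristic count shows that $\lambda$ preserves one-holed tori (Lemma~\ref{one}). We then view $N$ as a torus with a row of holes. A second count shows that $\lambda$ is induced by a homeomorphism on one horizontal and $g+n-2$ vertical curves (Lemma~\ref{star}). The remaining horizontal curves are coded by words in three letters, and the generators of $\Mod_N$ other than Dehn twists are dealt with by two substitution rules for these words. Besides elementary surface topology, we use only known generators of mapping class groups and the Birman exact sequence, as stated in Section~3.

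Several ideas are borrowed. The plan of realizing $\lambda$ on one configuration, whose translates overlap in sets with trivial stabilizer, is that of \cite{AL} and \cite{IP1}. The last paragraph of the proof of Lemma~\ref{one} is Ivanov's argument \cite[Lemma~1]{Iv}. The Farey graph is used as in \cite{L,AL}, and the argument for Lemma~\ref{farey}(ii) appears in \cite{IP1}. Nested subsurfaces filled by curves are counted, for other purposes, in \cite{BCG,DKN}. Our horizontal and vertical curves are modeled on the usual twist generators for a torus with holes; see \cite{Ge}.

\section{Superinjective simplicial maps and the configuration $\CC$}

Throughout, $g\geq5$ and $\lambda:\TT(N)\to\TT(N)$ is superinjective. We put
\[
r=g-2,\qquad m=r+n=-\chi(N),
\]
so $m\geq r\geq3$. Unless we say otherwise, a \emph{curve} is a vertex of $\TT(N)$ or a representative of one, and finitely many curves are drawn pairwise in minimal position. Curves $x,y$ \emph{meet} if $i(x,y)\neq0$, and are \emph{disjoint} otherwise. We write $x'$ for $\lambda(x)$, and $t_x$ for a Dehn twist about $x$. Subsurfaces are compact and connected, and their boundary components do not bound disks.

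A \emph{handle} is a subsurface homeomorphic to a one-holed torus. Its nonseparating curves are the \emph{curves of the handle}, and a \emph{handle curve} is a curve of some handle. If $i(x,y)=1$, then a regular neighborhood of $x\cup y$ is a handle $T(x,y)$. Its complement is nonorientable of genus $g-2$. Hence $\Mod_N$ is transitive on such pairs $(x,y)$, and on handle curves.

We use the bigon criterion and the following standard facts; see \cite{Sc} for (S1) and \cite{FM,L} for (S2).

\begin{itemize}
\item[(S1)] A curve in a pair of pants or a two-holed projective plane is parallel to a boundary component of it. A one-holed Klein bottle contains exactly one curve not parallel to its boundary, and this curve is nonseparating. Consequently, a subsurface with $\chi\geq-1$ that contains two curves which meet is a handle.
\item[(S2)] Any two distinct curves of a handle fill it. An essential arc in a handle misses exactly one of its curves, and the curves missed by two disjoint nonparallel essential arcs meet once. The curves of a handle, joined by an edge when they meet once, form the Farey graph. Each edge $\{x,y\}$ lies in exactly two triangles, whose third vertices are $t_x^{\pm1}(y)$, and any triangle can be reached from any other by crossing edges.
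\end{itemize}

We now describe our model of a nonorientable surface $F$ of genus at least three. Let $k=-\chi(F)$. In the torus $(\mathbb R/k\mathbb Z)\times(\mathbb R/\mathbb Z)$, let $a$ be the horizontal circle at height $0$, and let $b_j$ be the vertical circle with first coordinate $j\in\mathbb Z/k\mathbb Z$. These circles cut the torus into squares $Q_1,\dots,Q_k$, where $Q_j$ lies between $b_{j-1}$ and $b_j$. Make a \emph{hole} in each square by removing a small round disk about its center. Turn some of the holes into \emph{crosscaps} by identifying antipodal points, and leave the others as boundary components. With the right number of crosscaps, the result is $F$; see Figure~\ref{model}. We call $\{a,b_0,\dots,b_{k-1}\}$ the \emph{star} of the model. It cuts $F$ into M\"obius bands and collars of boundary components.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=2.1]
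\draw (0,0) rectangle (5,1);
\foreach \s in {1,...,4} \draw (\s,0)--(\s,1);
\foreach \s in {0,...,4} \node[below] at (\s,0) {$b_{\s}$};
\node[below] at (5,0) {$b_0$};
\node[below] at (2.5,0) {$a$};
\node[above] at (2.5,1) {$a$};
\draw[very thick] (0,.5)--(1,.5) to[out=0,in=180] (1.5,.8)
 to[out=0,in=180] (2,.5)--(3,.5) to[out=0,in=180] (3.5,.2)
 to[out=0,in=180] (4.5,.8) to[out=0,in=180] (5,.5);
\foreach \s in {1,...,5} \draw[fill=white] (\s-.5,.5) circle (.12);
\foreach \s in {1,2,3}
 \draw (\s-.585,.415)--(\s-.415,.585) (\s-.585,.585)--(\s-.415,.415);
\end{tikzpicture}
\caption{The model for genus five with two boundary components. Opposite sides of the rectangle are identified, and crosses mark crosscaps. The thick curve is the horizontal curve with word $(0,+,0,-,+)$.}
\label{model}
\end{figure}

\begin{lemma}\label{fill}
Let $F\subset N$ be a subsurface that contains a handle. If a curve $d$ cannot be isotoped off $F$, then $d$ meets a curve of some handle in $F$.
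\end{lemma}

\begin{proof}
There are finitely many curves of handles in $F$ that cut $F$ into M\"obius bands and collars of its boundary components. If $F$ is nonorientable, take a star. If $F$ is orientable of genus $p$, take a chain of $2p$ curves, and add copies of the last curve so as to separate the boundary components from one another. No curve lies in a M\"obius band, so a curve disjoint from this collection can be isotoped off $F$.
\end{proof}

\begin{lemma}\label{inj}
If $c$ and $d$ are distinct curves, then some handle curve meets exactly one of them. In particular, $\lambda$ is injective.
\end{lemma}

\begin{proof}
Cut $N$ along $c$. Some component $F$ contains a handle: otherwise each component is planar or nonorientable of genus at most two, and $g\leq4$. If $d$ cannot be isotoped off $F$, apply Lemma~\ref{fill} to $F$ and $d$. If it can, then $F$ lies in a component $E$ of $N$ cut along $d$. The curve $c$ lies in $E$ and is not boundary parallel there, so Lemma~\ref{fill} applies to $E$ and $c$. Finally, if $u$ meets exactly one of $c,d$, then $u'$ meets exactly one of $c',d'$, so $c'\neq d'$.
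\end{proof}

\begin{lemma}\label{one}
If $i(x,y)=1$, then $i(x',y')=1$, and $\lambda$ sends the curves of $T(x,y)$ to curves of $T(x',y')$.
\end{lemma}

\begin{proof}
Since $g-2\geq3$, we can obtain $N$ from a model with $m-1$ holes by gluing a handle $H$ to the last hole. By transitivity we may assume that $x=a$ and $y=b_0$. Let $z$ be any curve of $T(x,y)$. For $1\leq j\leq m-1$, put
\[
A_j=\{z,a,b_0,\dots,b_{j-1}\}.
\]
The union of the curves in $\lambda(A_j)$ is connected. Let $F_j$ be a regular neighborhood of this union, together with all complementary disks. Putting $F_m=N$, we may arrange that $F_1\subset F_2\subset\dots\subset F_m$. We claim that
\begin{equation}\label{drop}
\chi(F_{j+1})<\chi(F_j)\qquad(1\leq j\leq m-1).
\end{equation}

Remove from $N$ a regular neighborhood of $a\cup b_0\cup\dots\cup b_{j-1}$ containing $z$, and let $R$ be the component that contains $H$. If $j\leq m-2$, then $b_j$ crosses $\partial R$ twice. There is no bigon, because the arc of $b_j$ inside $R$ separates hole $j$ from $H$, and the arc outside $R$ crosses $a$ once. By Lemma~\ref{fill}, $b_j$ meets a curve $u$ of a handle in $R$. If $j=m-1$, let $u$ be any curve of $H$. In both cases $u'$ cannot be isotoped off $F_{j+1}$.

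Let $v$ be another curve of the same handle as $u$. Then $u'$ and $v'$ meet each other and are disjoint from $\lambda(A_j)$. So they lie in one component $Z$ of $\overline{N\setminus F_j}$, and $Z$ is neither an annulus nor a M\"obius band. Every component of $\overline{F_{j+1}\setminus F_j}$ shares a boundary circle with $F_j$, and none is a disk. If \eqref{drop} failed, all these components would be annuli or M\"obius bands. Those lying in $Z$ are not the whole of $Z$, so they would be collars of boundary circles of $Z$. We could then isotope $u'$ off $F_{j+1}$, a contradiction. This proves \eqref{drop}.

It follows that $\chi(F_1)\geq\chi(N)+m-1=-1$. By (S1), $F_1$ is a handle. Each of $x',y',z'$ meets one of the others, so all three are curves of $F_1$. It remains to show that $i(x',y')=1$, for then $F_1$ is isotopic to $T(x',y')$.

Joining $T(x,y)$ to $H$ by a band gives an orientable subsurface of genus two. In it there are disjoint curves $p,q$ such that $p$ meets $y$ but not $x$, and $q$ meets $x$ but not $y$. The curve $p'$ meets $y'$, and is disjoint and distinct from $x'$. Hence $p'\cap F_1$ contains an essential arc missing $x'$. Likewise $q'\cap F_1$ contains an essential arc missing $y'$. These arcs are disjoint, and they are not parallel since $x'\neq y'$. By (S2), $i(x',y')=1$.
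\end{proof}

We say that $\lambda$ \emph{fixes a handle} if it fixes every curve of that handle.

\begin{lemma}\label{farey}
Suppose that $i(x,y)=1$ and that $\lambda$ fixes $x$ and $y$.
\begin{itemize}
\item[(i)] Either $\lambda$ fixes $T(x,y)$, or it exchanges $t_x(y)$ and $t_x^{-1}(y)$.
\item[(ii)] If $\lambda$ fixes $T(x,y)$ and a curve $z$ with $i(x,z)=1$ and $i(y,z)=0$, then $\lambda$ fixes $T(x,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemmas~\ref{inj} and~\ref{one}, $\lambda$ embeds the Farey graph of $T(x,y)$ in itself. It fixes or exchanges the two triangles on the edge $\{x,y\}$. An embedding that fixes the vertices of a triangle fixes those of the adjacent triangles, and hence all vertices.

(ii) Otherwise $\lambda(t_x(z))=t_x^{-1}(z)$, by (i). Since $t_x(z)$ is disjoint from the fixed curve $t_x(y)$, so is $t_x^{-1}(z)$. But $t_x^{-1}(z)$ is also disjoint from $t_x^{-1}(y)$, and it meets $x$. This is impossible, because $t_x(y)$ and $t_x^{-1}(y)$ fill $T(x,y)$.
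\end{proof}

From now on we identify $N$ with the model in which holes $1,\dots,r$ are crosscaps and holes $r+1,\dots,m$ are boundary components. Indices are read modulo $m$, and the curves $b_j$ are called \emph{vertical}. Let $P_j$ be the rectangle $Q_j\cup Q_{j+1}$ with its two holes, shrunk slightly away from its four sides, and let $p_j$ be its outer boundary curve. For $1\leq j<r$, the subsurface $P_j$ is a one-holed Klein bottle. Its nonseparating curve $k_j$ runs through both crosscaps and returns below them.

Every curve meets the star. Hence $p_j$ and $k_j$ meet $b_j$, since they meet no other curve of the star. Also $p_j$ meets $p_{j+1}$, since they cross twice and form no bigon.

\begin{lemma}\label{star}
There is a homeomorphism $h$ of $N$ such that $h(a)=a'$ and $h(b_j)=b_j'$ for all $j$.
\end{lemma}

\begin{proof}
The curves $b_j'$ are distinct and pairwise disjoint, and each crosses $a'$ once. All these curves are two-sided. So a regular neighborhood $S$ of their union with $a'$ is a torus with $m$ boundary circles, which the curves cut into $m$ one-holed squares. No component of $\overline{N\setminus S}$ is a disk, since the $b_j'$ are pairwise nonisotopic. As $\chi(S)=-m=\chi(N)$, every component has Euler characteristic zero. It is therefore a M\"obius band, a collar of a component of $\partial N$, or a \emph{tube}, that is, an annulus joining two of the squares.

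Let $W_j$ be the union of the two squares adjacent to $b_j'$, shrunk as $P_j$ was, and of the components of $\overline{N\setminus S}$ that are attached to no other square. A curve that meets $b_j'$, but meets neither $a'$ nor any other $b_l'$, can be isotoped into $W_j$. Indeed, it can leave $W_j$ only through a tube leading to another square, and such a tube together with that square is an annulus. Thus we may place $p_j'$ in $W_j$, and also $k_j'$ if $1\leq j<r$.

Since $p_{j-1}'$ meets $p_j'$, the subsurfaces $W_{j-1}$ and $W_j$ overlap. Hence $b_{j-1}'$ and $b_j'$ are adjacent to a common square, which we call $Q_j'$. So the curves $b_j'$ occur along $a'$ in the cyclic order of their indices. There is therefore a homeomorphism $h$ from a regular neighborhood of the star onto $S$ that sends $a$ to $a'$ and each $b_j$ to $b_j'$.

Let $1\leq j<r$. The distinct curves $p_j',k_j'\subset W_j$ both meet $b_j'$, whereas only one boundary component of $W_j$ does. By (S1), $W_j$ is neither a pair of pants nor a two-holed projective plane. So either both $Q_j'$ and $Q_{j+1}'$ carry M\"obius bands, or a tube joins them to each other. Since $r\geq3$, the same alternative holds for a neighboring pair, which has exactly one square in common with this pair. This excludes the tube. Hence $Q_1',\dots,Q_r'$ all carry M\"obius bands, and the other $n$ squares must carry the $n$ collars of $\partial N$. It follows that $h$ extends to $N$.
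\end{proof}

Join the midpoints of the vertical sides of each square $Q_j$ by an arc $+$ above the hole and by an arc $-$ below it. If the hole is a crosscap, join them also by an arc $0$ that goes straight through it. Since $Q_j$ is an annulus or a M\"obius band, every simple arc in $Q_j$ between these points is isotopic to one of those listed.

A word $w=(w_1,\dots,w_m)$, which chooses one arc in each square, determines a simple closed curve $a_w$. It is two-sided exactly when $w$ has an even number of zeros, and then we call it \emph{horizontal}. Thus the horizontal curves are precisely the curves that are disjoint from $a$ and meet each $b_j$ once. The two \emph{trivial} words $(+,\dots,+)$ and $(-,\dots,-)$ give $a$ itself.

Let $\CC$ be the set of all curves of the handles $T(x,b)$, where $x$ is horizontal and $b$ is vertical.

\begin{lemma}\label{config}
There is a homeomorphism $h$ of $N$ such that $h(x)=\lambda(x)$ for all $x\in\CC$.
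\end{lemma}

\begin{proof}
We are free to compose $\lambda$ with homeomorphisms. By Lemma~\ref{star}, we may assume that $\lambda$ fixes $a$ and every $b_j$. The reflection $(s,t)\mapsto(s,-t)$ of the model fixes these curves and exchanges $t_a(b_0)$ and $t_a^{-1}(b_0)$. By Lemma~\ref{farey}(i), we may therefore assume that $\lambda$ fixes $T(a,b_0)$. By Lemma~\ref{farey}(ii), it then fixes every $T(a,b_j)$. We show that it fixes all of $\CC$.

Let $e_j^+$ be the horizontal curve whose word has $+$ in position $j$ and $-$ elsewhere. Define $e_j^-$ by exchanging the two signs. With suitable directions for the twists,
\[
e_j^{\pm}=t_{b_{j-1}}^{\pm1}(y),\qquad\text{where } y=t_{b_j}^{\mp1}(a).
\]
The handle $T(y,b_j)=T(a,b_j)$ is fixed. By Lemma~\ref{farey}(ii), so is $T(y,b_{j-1})$. Hence $\lambda$ fixes $e_j^\pm$.

These curves detect the letters of a word: if $a_w$ is horizontal and $w$ is nontrivial, then
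\begin{equation}\label{letters}
i(a_w,e_j^+)=0\iff w_j=+,\qquad\quad i(a_w,e_j^-)=0\iff w_j=-.
\end{equation}
By symmetry it is enough to check the first statement. If $w_j=+$, we can draw $a_w$ entirely above $e_j^+$. If $w_j\neq+$, then $w_l\neq-$ for some $l\neq j$, because $w$ is nontrivial and has an even number of zeros. Draw $a_w$ above $e_j^+$ except around hole $j$, so that the two curves cross twice. Each of the four loops formed by an arc of $a_w$ and an arc of $e_j^+$ crosses a vertical curve once, or passes through some crosscap once, or separates a hole from $a$. So there is no bigon, and the curves meet.

Now let $a_w\neq a$ be horizontal. Its image is distinct and disjoint from $a$, and meets each $b_j$ once by Lemma~\ref{one}. So the image is $a_v$ for a nontrivial word $v$, and \eqref{letters} gives $v=w$. Thus $\lambda$ fixes every horizontal curve $x$. Applying Lemma~\ref{farey}(ii) to $T(b_j,a)$ and $x$, we see that it fixes $T(b_j,x)$.
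\end{proof}

\section{Translating $\CC$}

In this section we show that the homeomorphism of Lemma~\ref{config} agrees with $\lambda$ on every translate of $\CC$. A set of curves has \emph{trivial stabilizer} if only the identity of $\Mod_N$ fixes each of its members.

We use the Alexander method in the following form. If a mapping class fixes each of finitely many distinct curves, no three of which meet pairwise, then it has a representative that maps each of them onto itself. A homeomorphism of a disk, a M\"obius band or an annulus that is the identity on one boundary circle is isotopic to the identity relative to that circle. See \cite{E} and \cite[Section~2.3]{FM}; the proof of the first statement does not use orientability.

\begin{lemma}\label{stab}
Let $x$ be a horizontal curve, let $B$ be a set of at least $m-1$ vertical curves, and let $b\in B$. Suppose that the curves in $\{a,x\}\cup B$ cut $N$ into disks, M\"obius bands and collars of boundary components. Then the subset $L(x,B,b)$ of $\CC$ formed by $a$, the members of $B$ and the curves of $T(x,b)$ has trivial stabilizer.
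\end{lemma}

\begin{proof}
Represent an element of the stabilizer by a homeomorphism $\phi$ that maps each curve in $\{a,x\}\cup B$ onto itself. Two of these curves cross at most once, so $\phi$ fixes every crossing point.

Since $m\geq3$, the set $B$ contains two consecutive vertical curves. They cut $N$ into two pieces, whose Euler characteristics $-1$ and $1-m$ are different. So $\phi$ preserves each piece, and therefore the direction of $x$. It also preserves the orientation of $T(x,b)$, since otherwise it would send $t_x(b)$ to $t_x^{-1}(b)$. Thus $\phi$ preserves the direction and each side of $x$. This property passes from one invariant curve to any other that crosses it, so it holds for all members of $B$, and then for $a$.

We may therefore assume that $\phi$ is the identity on a regular neighborhood of the union of these curves. By the hypothesis on the complement, $\phi$ is isotopic to the identity.
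\end{proof}

We need two kinds of homeomorphisms supported in $P_j$, where $1\leq j\leq m-1$. We describe an arc across $P_j$ by its two letters.

If $j\neq r$, the two holes of $P_j$ are of the same kind. Let $\sigma_j$ be the counterclockwise half twist that exchanges them; for $j<r$ it is called a crosscap transposition. The first quarter turn straightens the arc $(+,-)$, and the second bends it into $(-,+)$.

If $j\leq r$, replacing hole $j+1$ by a disk turns $P_j$ into a M\"obius band. Let $\xi_j$ be the result of sliding that disk once around the core of the band. It is a crosscap slide for $j<r$ and a boundary slide for $j=r$. The arcs $(0,+)$ and $(0,-)$ are parallel arcs across the band, one on each side of the disk. We choose the direction in which the disk starts by moving away from $(0,+)$. The disk then reaches this arc only at the end of its trip, and pushes it to $(0,-)$.

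So, up to isotopy relative to the endpoints,
\begin{equation}\label{rules}
\sigma_j:(+,-)\mapsto(-,+),\qquad\qquad \xi_j:(0,+)\mapsto(0,-).
\end{equation}

Let $G$ consist of the $\sigma_j$, the $\xi_j$, and the Dehn twists about the horizontal and the vertical curves. Let $\widehat N$ be the closed surface obtained by capping the boundary components of $N$ with disks. To see that $G$ generates $\Mod_N$, we use three known results.

\begin{itemize}
\item[(G1)] Draw $\widehat N$ as a sphere with a row of $g$ crosscaps. For $1\leq l\leq g-1$, let $c_l$ be the standard curve through crosscaps $l$ and $l+1$. Let $c_0$ be the standard curve through the first four crosscaps, and let $\mu$ be the one-sided core of the last crosscap. Then $\Mod_{\widehat N}$ is generated by $t_{c_0},\dots,t_{c_{g-1}}$ and a crosscap slide supported in a regular neighborhood of $c_{g-1}\cup\mu$. This is Szepietowski's form \cite[Theorem~3]{Sz} of Chillingworth's theorem \cite{C}; see also \cite[Section~3]{PS}.
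\item[(G2)] The mapping class group of a one-holed Klein bottle, relative to its boundary, is generated by the crosscap transposition and the slide of either crosscap \cite[Sections~2.2 and~3]{PS}.
\item[(G3)] For $\widehat N$ with marked points, the kernel of the homomorphism of pure mapping class groups that forgets one marked point consists of the pushes of that point along loops avoiding the others. The push along a two-sided simple loop is a product of Dehn twists about the two boundary curves of its regular neighborhood. See \cite{B}, \cite{K2} and \cite[Section~2.3]{PS}.
\end{itemize}

\begin{lemma}\label{gen}
The set $G$ generates $\Mod_N$.
\end{lemma}

\begin{proof}
We first show that $\langle G\rangle$ maps onto $\Mod_{\widehat N}$. In (G1), the sequence $c_1,\dots,c_{g-1},\mu$ is a chain: consecutive terms cross once, and other pairs are disjoint. Its regular neighborhood is a linear plumbing of $g-1$ annuli and a M\"obius band, and the complement is a disk. Hence any chain of length $g$ in $\widehat N$ whose last term alone is one-sided is the image of this one under a homeomorphism, and may be used in its place. The curve $c_0$ is a boundary component of a regular neighborhood of $c_1\cup c_2\cup c_3$. Either boundary component will do, since by the chain relation the product of the two boundary twists lies in $\langle t_{c_1},t_{c_2},t_{c_3}\rangle$.

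In our model, take the chain
\[
a,\quad b_0,\quad x=a_{(0,0,-,\dots,-)},\quad k_2,\ \dots,\ k_{r-1},\quad\text{the core of crosscap } r .
\]
One boundary component of a regular neighborhood of $a\cup b_0\cup x$ follows $x$ through the first two crosscaps and returns along the bottom of the squares, so it is $k_1$. A regular neighborhood of the last two terms of the chain is isotopic to $P_{r-1}$. Thus each generator given by (G1) is one of $t_a,t_{b_0},t_x$, or is supported in some $P_j$ with $1\leq j<r$. By (G2), all of them lie in the image of $\langle G\rangle$.

It remains to show, for $n\geq1$, that $\langle G\rangle$ contains the kernel of $\Mod_N\to\Mod_{\widehat N}$. Regard the boundary components as marked points of $\widehat N$. The $\sigma_j$ with $j>r$ lie in the kernel and generate all permutations of these points. By repeated use of (G3), the kernel is generated by these $\sigma_j$ and the pushes of a single marked point $z$ along loops avoiding the other marked points. We take $z$ in $Q_{r+1}$.

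The group of such loops is generated by the vertical circle through $z$ and the loops $a_w$ that pass straight through $z$, with arbitrary letters in the other squares. This follows from van Kampen's theorem, because the arcs chosen in each square carry its fundamental group. The push along the vertical circle is a product of twists about $b_r$ and $b_{r+1}$. The push along a two-sided loop $a_w$ is a product of twists about two horizontal curves. A one-sided loop $a_w$ can be made two-sided by changing the letter $w_r$. This multiplies it by a loop in the M\"obius band $P_r$, and so multiplies the push by a power of $\xi_r$. Hence all the pushes lie in $\langle G\rangle$.
\end{proof}

\begin{lemma}\label{overlap}
For every $f\in G$, the set $\CC\cap f(\CC)$ has trivial stabilizer.
\end{lemma}

\begin{proof}
It is enough to find a set $L=L(x,B,b)$ as in Lemma~\ref{stab} with $f(L)\subset\CC$, since then $f(L)\subset\CC\cap f(\CC)$ has trivial stabilizer.

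Suppose that $f$ is $t_x$ or $t_b$, with $x$ horizontal and $b$ vertical. Let $B$ consist of all the vertical curves, so that Lemma~\ref{stab} applies. Both twists fix $a$ and preserve $T(x,b)$. Moreover $t_b(b_l)=b_l$, and $t_x(b_l)$ is a curve of $T(x,b_l)$. So $f(L)\subset\CC$.

Suppose that $f$ is $\sigma_j$ or $\xi_j$. Let $B$ consist of the vertical curves other than $b_j$, and let $b\in B$. Choose a horizontal curve $x=a_w$ with $(w_j,w_{j+1})=(+,-)$ if $f=\sigma_j$, and with $(w_j,w_{j+1})=(0,+)$ if $f=\xi_j$. In the second case we make the number of zeros even by using a crosscap outside $P_j$, which exists since $r\geq3$. The arc $(+,-)$ cuts $P_j$ into two disks with one hole each, and the arc $(0,+)$ cuts it into a single disk with one hole. A disk with one hole is a M\"obius band or a collar, so Lemma~\ref{stab} applies. Now $f$ fixes $a$ and the members of $B$, and it sends $T(x,b)$ to $T(f(x),b)$. By \eqref{rules}, $f(x)$ is horizontal. So $f(L)\subset\CC$.
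\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\phi\in\Mod_N$. Lemma~\ref{config}, applied to the superinjective map $\lambda\circ\phi$, shows that some $h_\phi\in\Mod_N$ agrees with $\lambda$ on $\phi(\CC)$. For $f\in G$, the classes $h_\phi$ and $h_{\phi f}$ agree on $\phi(\CC\cap f(\CC))$, so they are equal by Lemma~\ref{overlap}. By Lemma~\ref{gen}, $h=h_\phi$ does not depend on $\phi$. Thus $h^{-1}\circ\lambda$ fixes every curve in the orbit of $a$, that is, every handle curve.

For any curve $c$, it follows that $c$ and $h^{-1}(\lambda(c))$ meet the same handle curves. By Lemma~\ref{inj} they are equal, so $h$ induces $\lambda$. Finally, $h$ is unique because $\CC$ has trivial stabilizer.
\end{proof}

\end{document}
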